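\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\init}{\textnormal{in}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rM}{\textup{(M)}}
\newcommand{\rA}{\textup{(A)}}
\newcommand{\rF}{\textup{(F)}}
\newcommand{\rX}{\textup{(X)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Homoenergetic collapse for the Landau equation]{The Landau equation: Sharp thresholds and loss of regularity in homoenergetic collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

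\begin{document}

\begin{abstract}
A homoenergetic solution of the inhomogeneous Landau equation collapses in finite time whenever its deformation matrix has a negative eigenvalue. The behavior of the distribution function at that time was known only for isotropic compression, where it has a smooth limit. We treat all other matrices, all potentials $\gamma\ge-3$, and initial data of any size. We find the sharp thresholds in $\gamma$ for convergence to a Maxwellian, for the validity of the Euler temperature law, and for the existence of a nonzero limit. They depend only on the Jordan form of the matrix, apart from one exceptional range, in which we show that the Jordan form is not enough. Whenever the Euler law holds, the distribution function stays bounded and develops a discontinuity. This happens for every hard potential under a generic compression, and for every $\gamma>-1$ under cylindrical compression.
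\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study the inhomogeneous Landau equation for a density $f(t,x,v)\ge0$, with $x,v\in\R^3$:
\begin{equation}\label{eq:L}
\partial_tf+v\cdot\nabla_xf=Q(f),\qquad
Q(f)=\dv_v\int\Phi(v-v_*)\big(f(v_*)\nabla f(v)-f(v)\nabla f(v_*)\big)\,dv_*.
\end{equation}
Here $\Phi(z)=|z|^{\gamma+2}\mathbb P(z)$, $\mathbb P(z)$ is the orthogonal projection onto $z^\perp$, and $\gamma\ge-3$. The value $\gamma=-3$ is the Coulomb case.

Singular solutions of \eqref{eq:L} with uniform Gaussian decay in $v$ were constructed in \cite{BCGJVY} for $\gamma\in(\sqrt3,2]$. To reach all potentials, Caja-Lopez, Gualdani and Nota \cite{CGN} considered data $f_\init(x,v)=g_\init(v-L_0x)$, where $L_0$ is a matrix. These data give the homoenergetic solutions
\begin{equation}\label{eq:g}
f(t,x,v)=g(t,v-L(t)x),\qquad \partial_tg=L(t)w\cdot\nabla_wg+Q(g),\qquad L(t)=L_0(I+tL_0)^{-1}.
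\end{equation}
By \cite[Theorem 1.1]{CGN}, a smooth and rapidly decaying $g_\init\ge0$ generates a smooth solution for as long as $\det(I+tL_0)>0$. If $L_0$ has a negative eigenvalue, the determinant vanishes at a first time $t_*$ and the density blows up. Theorem 1.2 of \cite{CGN} describes this collapse for $L_0=-I$, when the problem reduces to the homogeneous equation. The authors leave the other matrices open, and they ask whether $f$ itself loses regularity \cite[Section 4]{CGN}. These are the problems we address.

\medskip

The scaling $f\mapsto t_*f(t_*t,t_*x,v)$ lets us take $t_*=1$, so that $-1$ is the smallest real eigenvalue of $L_0$. Let $n$ be its algebraic multiplicity, $k$ the size of its largest Jordan block, and $P$ the spectral projection onto its generalized eigenspace. We call $(n,k)$ the \emph{type} of $L_0$. The generic type is $(1,1)$, and the type $(3,1)$ is the matrix $-I$.

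Throughout the paper $L_0\ne-I$, and $g_\init\ge0$ is an arbitrary nonzero Schwartz function. After a Galilean transformation it has mean zero. The density and temperature
\[
\rho(t)=\int g\,dw,\qquad \theta(t)=\frac1{3\rho}\int|w|^2g\,dw
\]
do not depend on $x$, and the bulk velocity is $L(t)x$. We say that $f$ is \emph{asymptotically Maxwellian} if
\[
\frac1\rho\int\Big|f(t,x,v)-\frac{\rho}{(2\pi\theta)^{3/2}}e^{-|v-L(t)x|^2/(2\theta)}\Big|\,dv\to0\qquad\text{as }t\to1^-.
\]
We say that $f$ is \emph{adiabatic} if $\sup_{t<1}\theta/\rho^{2/3}<\infty$. For the monatomic Euler equations this ratio is constant in time. Table \ref{tab} defines three ranges of $\gamma$ for each type.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
\toprule
Type $(n,k)$ & \rM\ Maxwellian & \rA\ adiabatic & \rF\ frozen\\
\midrule
$(1,1)$ & $\gamma>0$ & $\gamma>0$ & $\gamma<-2$\\
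$(2,1)$ & $\gamma>-2/(1+|P|)$ & $\gamma>-2/(1+|P|)$ & empty\\
$(2,2)$ & $\gamma>0$ & $\gamma>3/2$ & $\gamma<-5/2$\\
$(3,2)$ & $\gamma\ge0$ & $\gamma>0$ & empty\\
$(3,3)$ & $\gamma>0$ & $\gamma>2$ & $\gamma<-8/3$\\
\bottomrule
\end{tabular}
\medskip
\caption{The ranges \rM, \rA\ and \rF.}\label{tab}
\end{table}

We also need the exceptional range
\[
\rX:\qquad (n,k)=(2,1)\quad\text{and}\quad -1\le\gamma\le-\frac2{1+|P|}.
\]
When $P$ is an orthogonal projection, for instance when $L_0$ is symmetric, \rX\ is the single value $\gamma=-1$.

\begin{theorem}[Sharp thresholds]\label{thm:thresholds}
Let $\gamma\ge-3$. The following hold for every $L_0$ and $g_\init$ as above.
\begin{enumerate}[label=\roman*)]
\item Outside \rX, $f$ is asymptotically Maxwellian if and only if \rM\ holds.
\item Outside \rX, $f$ is adiabatic if and only if \rA\ holds.
\item As $t\to1^-$, $f(t)$ converges weakly in $L^1_{\rm loc}(\R^6)$ to a nonzero function if and only if \rF\ holds.
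\end{enumerate}
\end{theorem}

The second theorem identifies the limit.

\begin{theorem}[Discontinuity, extinction and freezing]\label{thm:limit}
Under the same assumptions, the following hold as $t\to1^-$.
\begin{enumerate}[label=\roman*)]
\item In the range \rA, $f$ is bounded on $[0,1)\times\R^6$, $\theta/\rho^{2/3}$ converges to some $\kappa\in(0,\infty)$, and
\begin{equation}\label{eq:euler}
\sup_{x,v}\Big|f(t,x,v)-(2\pi\kappa)^{-3/2}\exp\Big\{-\frac{|v-L(t)x|^2}{2\kappa\rho(t)^{2/3}}\Big\}\Big|\to0 .
\end{equation}
The pointwise limit of $f$ is discontinuous: it is positive for $x\in\Sigma$ and zero otherwise, where $\Sigma=\ker P$ if $n\le2$ and $\Sigma=\ker(I+L_0)$ if $n=3$. For every $v$ and $\alpha\in(0,1]$ there is $c>0$ such that, for $t$ close to $1$,
\begin{equation}\label{eq:holder}
[f(t,\cdot,v)]_{C^\alpha(B_1)}\ge c\,(1-t)^{-\alpha(k-n/3)}\to\infty .
\end{equation}
\item Suppose that neither \rA\ nor \rF\ holds, and that $(\gamma,n)\neq(-2,3)$. Then $f(t)\to0$ in $L^1_{\rm loc}(\R^6)$. If also $\gamma>-2$ and \rX\ fails, then $\theta/\rho^{2/3}\to\infty$ and $\rho^{-1}\int f^q\,dv\to0$ for some $q>1$. If also \rM\ holds, then $\|f(t)\|_{L^\infty}\to0$.
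\item In the range \rF, $f(t)$ converges weakly in $L^1_{\rm loc}(\R^6)$ to $g_*((I+L_0)v-L_0x)$, where $g_*\ge0$ and $\int g_*=\int g_\init$.
\end{enumerate}
\end{theorem}

We add several comments.

\textbf{Loss of regularity.} The function subtracted in \eqref{eq:euler} is the local Maxwellian of the exact Euler solution with density $\rho$, velocity $L(t)x$ and temperature $\kappa\rho^{2/3}$. Theorem \ref{thm:limit} i) answers the question of \cite{CGN} in the affirmative throughout \rA. For example, if $L_0=\operatorname{diag}(-1,-1,0)$ and $\gamma>-1$, then every solution converges pointwise to a positive multiple of the indicator function of $\{x_1=x_2=0\}$. The discontinuity is created by collisions, since free transport keeps the same data smooth for all time. It is absent for $L_0=-I$.

\textbf{The thresholds.} The strain rate is $|L|\asymp(1-t)^{-k}$. At the adiabatic temperature the collision frequency is $\nu=\rho^{1+\gamma/3}$, and viscosity produces entropy at the rate $|L|^2/\nu$. This rate is integrable exactly when
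\begin{equation}\label{eq:gE}
\gamma>\gamma_E:=\frac{3(2k-1)}n-3 .
\end{equation}
Condition \eqref{eq:gE} is \rA\ for every type except $(2,1)$. For that type $\gamma_E=-3/2$, and the scaling argument gives the wrong answer. When $\gamma<-1$, fast particles escape the friction of the bulk and destroy the local equilibrium, whatever the initial datum. The mechanism is related to electron runaway in plasmas \cite{Dreicer}.

The range \rF\ is given by $n+k(\gamma+2)<1$. This is the condition that the velocity diffusion along the free flow be integrable in time. In the Coulomb case the limit is nonzero if $-1$ has a single Jordan block, and zero otherwise. Thus the cylindrical collapse becomes extinct, although the isotropic collapse of \cite{CGN} does not.

\textbf{The exceptional range.} In \rX\ the Jordan form does not determine the behavior. The following result is proved in Appendix \ref{sec:app}.

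\begin{proposition}\label{prop:window}
Consider matrices of type $(2,1)$.
\begin{enumerate}[label=\roman*)]
\item If $\gamma=-1$, then for every such matrix some solution is neither adiabatic nor asymptotically Maxwellian.
\item If $-1<\gamma<0$, $L_0=-P$, and $|P|$ is large enough in terms of $\gamma$, then no solution is adiabatic or asymptotically Maxwellian.
\end{enumerate}
\end{proposition}

In particular, for symmetric matrices of type $(2,1)$, all solutions are adiabatic if and only if $\gamma>-1$. The same threshold cannot hold for all matrices of that type.

\textbf{What is not proved.} We do not locate the transition inside \rX. In the range \rF\ we obtain a weak limit and do not prove that it is smooth. For $(\gamma,n)=(-2,3)$ we show that zero is the only possible limit, but not that the limit exists. As in \cite{CGN}, the data have infinite total mass and do not decay in $v$ uniformly in $x$. Our results therefore do not settle the blow-up problem for localized data, and they are consistent with the obstructions of \cite{GHS}.

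\textbf{Homoenergetic solutions.} These flows go back to Galkin and Truesdell, who solved the closed moment equations of Maxwell molecules; see \cite{TM}. Nikol'skii \cite{Nik} found the isotropic solutions, and Cercignani \cite{Cer} proved existence for the Boltzmann equation. The distinction between collision-dominated and hyperbolic-dominated flows is due to James, Nota and Vel\'azquez \cite{JNV1,JNV2}, who studied $t\to\infty$ for matrices that never become singular. In that setting Kepka \cite{Kepka} proved Maxwellian asymptotics for hard potentials near equilibrium. Liu, Peng and Zou \cite{LPZ} treated small data under dilatation and proved existence for large data under shear. Besides \cite{CGN}, the closest result to Theorem \ref{thm:limit} i) is \cite{BCGJVY}. There $f$ also stays bounded while its H\"older norms blow up, for data that decay in $v$ and are close to the Maxwellian of an Euler implosion.

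\textbf{Structure of the paper.} Section \ref{sec:flow} collects the basic identities. Section \ref{sec:maxwell} treats the ranges \rM\ and \rA, and Section \ref{sec:obstruction} proves that they are sharp. Sections \ref{sec:moderate} and \ref{sec:verysoft} identify the limit for $-2<\gamma\le0$ and for $\gamma\le-2$.

\textbf{Notation.} We write $\tau=1-t$ and $\la w\ra=(1+|w|^2)^{1/2}$, and $|L|$ is the operator norm. A prime denotes the derivative in $t$, unless the function has another explicit argument. Constants $c,C>0$ may depend on $\gamma$, $L_0$ and the solution, but not on $t$. The symbols $O$, $o$ and $\asymp$ refer to $t\to1^-$, and estimates are needed only for $t$ close to $1$.

\section{The homoenergetic flow near the collapse time}\label{sec:flow}

Our results apply to any solution $g$ of \eqref{eq:g} that is a Schwartz function of $w$, locally uniformly in $t<1$. Theorem 1.1 and Lemma 3.2 of \cite{CGN} provide a smooth solution that is bounded and has bounded moments of all orders on each $[0,T]$, $T<1$. It has this decay by interior parabolic estimates, whose constants grow polynomially in $|w|$. The strong maximum principle gives $g>0$ for $t>0$.

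Let $F=I+tL_0$ and $N=(I+L_0)P$. Since $FP=\tau P+tN$, we have
\begin{equation}\label{eq:F}
F^{-1}=\sum_{j=0}^{k-1}\frac{(-t)^j}{\tau^{j+1}}N^jP+O(1),\qquad
L=\frac{I-F^{-1}}t=-\frac{(-N)^{k-1}P}{\tau^k}+O(\tau^{1-k}).
\end{equation}
Thus $|F^{-1}|\asymp|L|\asymp\tau^{-k}$. Also $|F|\asymp1$, because $L_0\ne-I$. With $\rho_0=\int g_\init$,
\[
\rho=\frac{\rho_0}{\det F}\asymp\tau^{-n},\qquad \frac{\rho'}\rho=-\tr L=\frac n\tau+O(1).
\]
We set
\[
r=\rho^{1/3},\qquad \nu=\rho r^\gamma\asymp\tau^{-n(1+\gamma/3)},\qquad \bar\nu=\rho\,\theta^{\gamma/2}.
\]

The probability density $p=g/\rho$ has mean zero and solves
\begin{equation}\label{eq:p}
\partial_tp=\dv(Lw\,p)+\rho\,Q(p).
\end{equation}
We write $\E$ and $\Pr$ for expectation and probability with respect to independent variables $w,w_*$ of law $p(t)$, and we put $z=w-w_*$. The transport term in \eqref{eq:p} conserves $Fw$. If $h(t)$ is the law of $Fw$, then
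\begin{equation}\label{eq:h}
f(t,x,v)=\rho_0\,h\big(t,v-L_0(x-tv)\big).
\end{equation}
The map $(x,v)\mapsto(x-tv,\,v-L_0(x-tv))$ has determinant one and is continuous in $t\in[0,1]$. Hence local convergence of $h$, strong or weak in $L^1$, implies the corresponding local convergence of $f$.

\textbf{The collision operator.} We have $Q(p)=\dv(A[p]\nabla p-b[p]p)=A[p]:D^2p+c_\gamma[p]p$, where
\[
A[p]=\Phi*p,\qquad b[p]=\dv A[p]=-2(|z|^\gamma z)*p,\qquad c_\gamma[p]=-\dv b[p].
\]
Explicitly, $c_\gamma[p]=2(3+\gamma)|z|^\gamma*p$ if $\gamma>-3$, and $c_{-3}[p]=8\pi p$. The weak form is
\begin{equation}\label{eq:weak}
\int Q(p)\phi=\E\big[A[p]:D^2\phi+2b[p]\cdot\nabla\phi\big]
=\E\big[\Phi(z):D^2\phi(w)-2|z|^\gamma z\cdot(\nabla\phi(w)-\nabla\phi(w_*))\big].
\end{equation}
In particular
\begin{equation}\label{eq:C2}
\Big|\int Q(p)\phi\Big|\le C\|D^2\phi\|_{L^\infty}\E|z|^{\gamma+2}.
\end{equation}
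The entropy dissipation is
\begin{equation}\label{eq:D}
D(p)=\frac12\E\Big[|z|^{\gamma+2}\big|\mathbb P(z)(\nabla\log p(w)-\nabla\log p(w_*))\big|^2\Big]
=4\int A[p]\nabla\sqrt p\cdot\nabla\sqrt p-\int c_\gamma[p]p .
\end{equation}
As in \cite{Vil}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Hsol}
\Big|\int Q(p)\phi\Big|^2\le\frac12D(p)\,\E\big[|z|^{\gamma+2}|\nabla\phi(w)-\nabla\phi(w_*)|^2\big].
\end{equation}
For $-1\le\gamma\le0$ and $|w|\ge\sqrt\theta$ we have the far-field expansions
\begin{equation}\label{eq:far}
\big|A[p](w)-\Phi(w)\big|\le C\sqrt\theta\,|w|^{\gamma+1},\qquad \big|b[p](w)+2|w|^\gamma w\big|\le C\sqrt\theta\,|w|^\gamma .
\end{equation}
To see this, use the mean value theorem when $|w_*|\le|w|/2$. Otherwise bound the two integrands by $C|w_*|^2|w|^\gamma$ and $C|w_*||w|^\gamma$.

\textbf{Entropy and temperature.} The entropy per particle $S=-\int p\log g$ satisfies
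\[
S'=\rho D(p)\ge0 .
\]
For $s>0$ and any $w_0$, Jensen's inequality gives $-\int p\log p\le C_s+\frac3s\log\E|w-w_0|^s$. The left side is $S+3\log r$. Therefore
\begin{equation}\label{eq:ent}
\E|z|^s\ge c_s\,r^se^{sS/3},\qquad\text{and in particular}\qquad \theta\ge c\,r^2e^{2S/3}.
\end{equation}
The profile $G(t,y)=\theta^{3/2}p(t,\sqrt\theta\,y)$ has unit mass and temperature, and
\begin{equation}\label{eq:G}
\partial_tG=\dv(By\,G)+\bar\nu\,Q(G),\qquad B=L+\frac{\theta'}{2\theta}I,\qquad |B|\le2|L|.
\end{equation}
Let $\mathcal M$ be the standard Gaussian. Then $f$ is asymptotically Maxwellian exactly when $G\to\mathcal M$ in $L^1$. Define
\[
\Pi=\int(y\otimes y-I)G\,dy,\qquad \Theta=\log\frac{\theta^{3/2}}\rho,\qquad H=\int G\log\frac G{\mathcal M}\,dy .
\]
Conservation of energy by $Q$ gives $\theta'=-\frac23\theta\,L:(I+\Pi)$. Hence
\begin{equation}\label{eq:H}
\Theta'=-L:\Pi,\qquad H=\Theta-S+\tfrac32\log(2\pi e),\qquad H'=-L:\Pi-\bar\nu D(G).
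\end{equation}

\section{Convergence to a Maxwellian}\label{sec:maxwell}

In this section \rM\ holds. In particular $\gamma>-1$.

\subsection{A priori estimates}

\begin{lemma}[Moments]\label{lem:moments}
We have $|L|/\bar\nu\to0$, and every moment of $G$ is bounded on $[0,1)$.
\end{lemma}

\begin{proof}
We start with a Povzner inequality, as in \cite{DV}. Let $s\ge4$ and $M_s=\E|w|^s$. Symmetrizing \eqref{eq:weak}, we find that $\int Q(p)|w|^s$ is $s/2$ times the expectation of
\[
|z|^\gamma\Big[-2(|w|^{s-2}-|w_*|^{s-2})(|w|^2-|w_*|^2)+(s-2)(|w|^{s-4}+|w_*|^{s-4})|w\times w_*|^2\Big].
\]
Suppose $|w|\ge|w_*|$. The first term is nonpositive, and it is at most $-c|w|^{s+\gamma}$ if $|w|\ge2|w_*|$. Also $|w\times w_*|\le|z||w_*|$. So the whole expression is at most $-c|w|^{s+\gamma}+C|w|^{s+\gamma-2}|w_*|^2$. By H\"older's and Young's inequalities,
\begin{equation}\label{eq:povzner}
\int Q(p)|w|^s\le-cM_{s+\gamma}+C\theta^{(s+\gamma)/2}.
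\end{equation}

\textit{Case $\gamma\ge0$.} By \eqref{eq:ent}, $\bar\nu\ge c\nu$. In \rM\ we have $n(1+\gamma/3)>k$, so $|L|/\bar\nu\to0$. The moments $m_s$ of $G$ satisfy $m_s'\le C|L|m_s+\bar\nu(C-cm_s)$, and so they are bounded.

\textit{Case $\gamma<0$.} The type is $(2,1)$, and $\mu|\gamma|<1$, where $\mu=(1+|P|)/2\ge1$ is the largest eigenvalue of the symmetric part of $P$. Since $-Lw\cdot w\le(\mu/\tau+C)|w|^2$, we get
\begin{equation}\label{eq:nubar}
\theta\le C\tau^{-2\mu},\qquad \bar\nu\ge c\,\tau^{-2+\mu|\gamma|}.
\end{equation}
Thus $|L|/\bar\nu\to0$. By \eqref{eq:povzner}, $(\tau^{\mu s}M_s)'\le C\tau^{\mu s}M_s+C\tau^{-2}$, so $M_s\le C_s\tau^{-\mu s-1}$ for all $s\ge4$. Fix $\mu_1\in(\mu,1/|\gamma|)$. Then every moment of $p$ over the set $\{|w|>\tau^{-\mu_1}\}$ vanishes faster than any power of $\tau$.

Let $U=|y|^{|\gamma|}$ and $\delta=1/|\gamma|-1>0$. By \eqref{eq:far}, there is $K$ such that on $\{U\ge K\}$
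\[
A[G]:D^2U+2b[G]\cdot\nabla U\le-\tfrac32|\gamma|,\qquad A[G]\nabla U\cdot\nabla U\le CU^{-\delta}.
\]
Where $|w|=\sqrt\theta|y|\le\tau^{-\mu_1}$, we have $U/(\tau\bar\nu)=|w|^{|\gamma|}/(\tau\rho)=o(1)$. So $|By\cdot\nabla U|\le\frac12|\gamma|\bar\nu$ there, for $t\ge t_0$. Given $t_1>t_0$, set $\ell(t)=K+\frac12|\gamma|\int_t^{t_1}\bar\nu$. For an integer $m>2+1/\delta$ and $t\in[t_0,t_1]$,
\[
\frac d{dt}\int(U-\ell)_+^mG\le\bar\nu\int\Big[-c(U-\ell)_+^{m-1}+C\ell^{-\delta}(U-\ell)_+^{m-2}\Big]G+C
\le C\bar\nu\,\ell^{-\delta(m-1)}+C .
\]
The additive constant accounts for the region $|w|>\tau^{-\mu_1}$. Since $\ell'=-\frac12|\gamma|\bar\nu$, the integral of the right side over $[t_0,t_1]$ is bounded independently of $t_1$. Hence $\int(U-K)_+^mG(t_1)\le C_m$.
\end{proof}

\begin{lemma}[Stress and entropy]\label{lem:stress}
The relative entropy $H$ is bounded. In the range \rA, $\Theta$ has a finite limit.
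\end{lemma}

\begin{proof}
Let $m=\max\{2,\gamma/2\}$. We claim that
\begin{equation}\label{eq:stress}
|\Pi|\le CD(G)^{1/m}.
\end{equation}
Let $J$ be a symmetric trace-free matrix with $|J|=1$, and let $V(z)=|z|^2\one_{|z|>\delta}\,\mathbb P(z)Jz$. This field is tangent to spheres, and $\dv V=-3(z\cdot Jz)\one_{|z|>\delta}$. For this computation let $y,y_*$ be independent with law $G$, and let $z=y-y_*$. Integration by parts gives
\[
\E\big[V(z)\cdot(\nabla\log G(y)-\nabla\log G(y_*))\big]=-2\,\E\dv V(z)=12\,J:\Pi+O(\delta^2).
\]
Therefore $|\Pi|\le C\delta^2+CD(G)^{1/2}(\E|z|^{4-\gamma}\one_{|z|>\delta})^{1/2}$. For $\gamma\le4$ let $\delta\to0$ and use Lemma \ref{lem:moments}. For $\gamma>4$ take $\delta=D(G)^{1/\gamma}$. This proves \eqref{eq:stress}.

By Young's inequality,
\begin{equation}\label{eq:young}
|L:\Pi|\le\tfrac12\bar\nu D(G)+C\mathcal V,\qquad \mathcal V=|L|\,(|L|/\bar\nu)^{1/(m-1)}.
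\end{equation}
In the range \rA, $\mathcal V$ is integrable in time. For $0\le\gamma\le4$ this is \eqref{eq:gE}. For $\gamma<0$, \eqref{eq:nubar} gives $\mathcal V\le C\tau^{-\mu|\gamma|}$. For $\gamma>4$ we use $\bar\nu\ge c\tau^{-k(1+\gamma/3)}$. This gives $\mathcal V\le C\tau^{-a}$ with $a=k-\frac{2k\gamma}{3(\gamma-2)}<\frac k3\le1$. Now \eqref{eq:H} and $H\ge0$ show that $H$ is bounded and that $\bar\nu D(G)$ is integrable. By \eqref{eq:young}, $\Theta'$ is integrable.

In the rest of \rM\ we have $\gamma\ge0$. Choose $\delta_0>0$ so that $D(G)\le\delta_0$ implies $|\Pi|\le1/2$. In that case, for a unit vector $\xi$, Jensen's inequality gives
\[
A[G](y)\xi\cdot\xi\ge\Big(\int|(y-y_*)\times\xi|^2G(y_*)\,dy_*\Big)^{1+\gamma/2}\ge1 .
\]
Then \eqref{eq:D} bounds $\int|\nabla\sqrt G|^2$, and the logarithmic Sobolev inequality gives $H\le C_0$. Hence $H>C_0$ implies $D(G)>\delta_0$. By \eqref{eq:H} it also implies $H'\le\bar\nu(o(1)-\delta_0)$. So $H$ is bounded.
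\end{proof}

\subsection{Convergence and loss of regularity}

\begin{proposition}\label{prop:maxwell}
In the range \rM, $\|\la y\ra^s(G(t)-\mathcal M)\|_{L^\infty}\to0$ for every $s$.
\end{proposition}

\begin{proof}
Bounds on mass, energy and entropy imply $A[G]\ge c\la y\ra^\gamma I$; see \cite[Proposition 4]{DV}, \cite{Sil} and \cite[Lemma 3.3]{CGN}. In the time variable $\int_0^t\bar\nu$, which tends to infinity, \eqref{eq:G} is a divergence-form equation with diffusion $A[G]$ and drift $b[G]-By/\bar\nu$. Both are bounded by $C\la y\ra^{\gamma+2}$, because $\gamma>-1$.

We use the De Giorgi--Nash--Moser estimates \cite[Chapter III]{LSU}. For a nonnegative solution on a unit cylinder, they bound the supremum and a H\"older norm on a smaller cylinder by the $L^1$ norm. The constant for the supremum is polynomial in the bounds on the diffusion matrix, its inverse and the drift. By Lemma \ref{lem:moments}, $\la y\ra^sG$ is therefore bounded for every $s$, and $G$ is locally equicontinuous. So $\{G(t)\}$ is precompact in each weighted uniform norm.

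Suppose $G(t_j)\to G_\infty$ and $D(G(t_j))\to0$. Then $\mathbb P(y-y_*)(\nabla_y-\nabla_{y_*})\sqrt{G_\infty(y)G_\infty(y_*)}=0$ in the sense of distributions for $y\ne y_*$. Thus $G_\infty\otimes G_\infty$ is invariant under collisions, and $G_\infty=\mathcal M$ by Boltzmann's characterization of equilibria. Consequently, for each $\varepsilon>0$ there is $\delta>0$ such that, for $t$ near $1$, $H\ge\varepsilon$ implies $D(G)\ge\delta$. At such times $H'\le\bar\nu(o(1)-\delta)$. Since $\int_0^1\bar\nu=\infty$, we get $H\to0$. Precompactness finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit} i)]
The range \rA\ is contained in \rM, and
\begin{equation}\label{eq:fG}
f(t,x,v)=e^{-\Theta}\,G\big(t,(v-Lx)/\sqrt\theta\big).
\end{equation}
Lemma \ref{lem:stress} and Proposition \ref{prop:maxwell} give boundedness, the existence of $\kappa$, and \eqref{eq:euler}.

Recall that $\sqrt\theta\asymp\tau^{-n/3}$, and use \eqref{eq:F}. If $n\le2$, then $Lx$ is bounded when $Px=0$, and $|Lx|\ge c/\tau$ otherwise. If $n=3$, then $Lx=-x/\tau$ when $Nx=0$, and $|Lx|\ge c/\tau^2$ otherwise. This identifies the pointwise limit.

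Finally choose $x_t$ with $|x_t|=\sqrt\theta/|L|\asymp\tau^{k-n/3}$ and $|Lx_t|=\sqrt\theta$. Then $f(t,0,v)-f(t,x_t,v)$ converges to $(2\pi\kappa)^{-3/2}(1-e^{-1/2})$, which proves \eqref{eq:holder}.
\end{proof}

\section{Obstructions to local equilibrium}\label{sec:obstruction}

The first obstruction is that a profile can withstand the anisotropic strain only by producing entropy.

\begin{lemma}[Cost of the strain]\label{lem:shear}
Let $\ell(t)>0$ satisfy $\ell'/\ell=r'/r+o(\tau^{-k})$, and let $\mathcal K$ be a relatively weakly compact set of probability densities in $L^1(\R^3)$. There is a bounded function $\Psi(t)$ such that
\begin{equation}\label{eq:shear}
\Psi'\ge c\,\tau^{-k}-C\Big(\rho\,\ell^\gamma S'\;\E\la z/\ell\ra^{\gamma+2}\Big)^{1/2}
\end{equation}
at all times close to $1$ at which the law of $z/\ell$ belongs to $\mathcal K$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the transport term moves $y=z/\ell$ with velocity $\tau^{-k}(J+o(1))y$. Here $J=P-\frac n3I$ if $k=1$, and $J=(-N)^{k-1}$ if $k\ge2$.

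If $k=1$, take $e\ne0$ with $P^Te=e$, and set $\psi_0=\arctan((e\cdot y)^2)$. If $k\ge2$, then $J$ has rank one and $J^2=0$. So $Jy=(a_2\cdot y)a_1$ with $a_1\cdot a_2=0$, and we set $\psi_0=\arctan(a_1\cdot y)\arctan(a_2\cdot y)$. In both cases $\psi_0$ is bounded, and $Jy\cdot\nabla\psi_0>0$ almost everywhere.

Let $\psi=\psi_0\chi(y/m)$, where $\chi$ is a standard cutoff equal to $1$ on $B_1$. For $m\ge1$,
\[
\E[Jy\cdot\nabla\psi]\ge\E[\chi(y/m)Jy\cdot\nabla\psi_0]-C\Pr(|y|\ge m).
\]
The set $\mathcal K$ is tight and uniformly integrable. So for a fixed large $m$ the right side has a positive lower bound on $\mathcal K$.

Put $\Psi=\E\psi(z/\ell)$. Transport contributes at least $c\tau^{-k}$ to $\Psi'$. Collisions contribute $\rho\int Q(p)\phi$, where
\[
\phi(w)=\int\big[\psi((w-w_1)/\ell)+\psi((w_1-w)/\ell)\big]p(w_1)\,dw_1 .
\]
We have $|\nabla\phi(w)-\nabla\phi(w_*)|\le C\ell^{-1}\min\{1,|z|/\ell\}$. Since $\gamma+4>0$, \eqref{eq:Hsol} gives \eqref{eq:shear}.
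\end{proof}

We will use the following observation. Convolution does not increase $\int p\log p$, so the density $\pi$ of $z/r$ satisfies $\int\pi\log\pi\le-S\le C$. Hence these densities form a relatively weakly compact family over any set of times on which some positive moment of $z/r$ is bounded.

The second obstruction comes from fast particles.

\begin{lemma}[Runaway particles]\label{lem:runaway}
If the type is $(2,1)$ and $-2<\gamma<-1$, then $\E|z|^{\gamma+2}\ge c\,\tau^{-(\gamma+2)}$. In particular $\theta\ge c\tau^{-2}$.
\end{lemma}

\begin{proof}
The function $\omega_0=\tau^{-2-\gamma}\asymp\rho\tau^{|\gamma|}$ is integrable. Let $\mathcal N=\tau^2\E(|Pw|^2+|(I-P)w|^2)\asymp\tau^2\theta$. Transport conserves $\tau Pw$, and $L(I-P)$ is bounded. By \eqref{eq:C2}, $\mathcal N'\le C\mathcal N+C\omega_0\mathcal N^{1+\gamma/2}$. So $\theta\le C\tau^{-2}$.

Take a unit vector $e$ with $L_0^Te=-e$. Set $Y=\tau e\cdot w=e\cdot Fw$ and $Y_*=\tau e\cdot w_*$. Then $\E Y=0$ and $\E Y^2\le C$. Suppose that the lemma fails. Then $Y-Y_*\to0$ in probability along a sequence $t_j\to1$, and so $\E|Y|\to0$ along that sequence.

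Let $\phi(s)=\int_0^s\min\{\sigma_+,1\}\,d\sigma$. For $a\ge0$ let $\ell(t)=a+C_1\int_t^1\omega_0$. We use \eqref{eq:weak}, the convexity of $\phi$, and the bound $|z|\ge|Y-Y_*|/\tau$:
\[
\frac d{dt}\E\phi(Y-\ell)\ge C_1\omega_0\E\phi'(Y-\ell)-C\omega_0\E\Big[|Y-Y_*|^{\gamma+1}\big|\phi'(Y-\ell)-\phi'(Y_*-\ell)\big|\Big].
\]
The event $|Y-Y_*|\ge1$ contributes at most $2\E\phi'(Y-\ell)$ to the last expectation. This is absorbed if $C_1$ is large. On the event $|Y-Y_*|<1$ the integrand is at most $1$, and it vanishes unless both $Y$ and $Y_*$ exceed $a-1$. With $m(a)=\sup_t\Pr(Y>a)$, independence gives
\[
\frac d{dt}\E\phi(Y-\ell)\ge-C\omega_0\,m(a-1)^2 .
\]
Integrate from $t$ to $t_j$ and let $j\to\infty$. We get $\E\phi(Y-\ell)\le Cm(a-1)^2$ at every time, and hence
\[
m(a+C)\le Cm(a-1)^2 .
\]
Since $m(a)\le C/a^2$, iteration gives $m(a)\le C\exp(-e^{ca})$.

This decay is impossible. On $[\frac14,\frac12]$ we have $c\la w\ra^\gamma I\le A[g]\le C\la w\ra^{\gamma+2}I$. With $s=t-\frac14$, the function $\underline g=\varepsilon\exp(-K|w|^4/s)$ satisfies, for $|w|\ge1$ and large $K$,
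\[
(\partial_t-Lw\cdot\nabla-A[g]:D^2)\underline g\le\frac{CK|w|^4-cK^2|w|^{6+\gamma}}{s^2}\,\underline g\le0 .
\]
The function $g$ is a supersolution of the same operator and is positive on $\{|w|=1\}$. For small $\varepsilon$, the comparison principle gives $g(\frac12,w)\ge\varepsilon e^{-4K|w|^4}$ for $|w|\ge1$. Thus $m(a)\ge ce^{-Ca^4}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thresholds} i) and ii)]
Sufficiency was proved in Section \ref{sec:maxwell}. We prove necessity.

Suppose first that the hypotheses of Lemma \ref{lem:shear} hold at all late times, with $\E\la z/\ell\ra^{\gamma+2}$ bounded. Multiplying \eqref{eq:shear} by $\tau^{k-1}$ and using Young's inequality, we get $\tau^{k-1}\Psi'\ge c/\tau-C\rho\ell^\gamma\tau^{2k-1}S'$. The time integrals of the left side are bounded, so
\begin{equation}\label{eq:diverge}
\int^1\rho\,\ell^\gamma\tau^{2k-1}S'\,dt=\infty .
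\end{equation}
Note that $\gamma\le\gamma_E$ means $\nu\tau^{2k-1}\le C$.

\textit{The adiabatic law for $\gamma\le\gamma_E$.} If $f$ is adiabatic, then $S$ is bounded by \eqref{eq:ent}. We can take $\ell=r$, using Lemma \ref{lem:moments} for the moment bound when $\gamma>0$. The integrand in \eqref{eq:diverge} is at most $CS'$, a contradiction.

\textit{Maxwellian asymptotics for $\gamma\le0$.} Suppose $G\to\mathcal M$ in $L^1$. Since the two densities have the same energy, $\Pi\to0$. By \eqref{eq:H}, $\Theta'=o(\tau^{-k})$, so we can take $\ell=\sqrt\theta$. If $\gamma<0$ and $\gamma\le\gamma_E$, then \eqref{eq:ent} bounds the integrand in \eqref{eq:diverge} by $Ce^{\gamma S/3}S'$, which is integrable. If $\gamma=0$ and $n=k$, then $\rho\asymp\tau^{-k}$ and \eqref{eq:shear} gives $\Psi'\ge c\tau^{-k}-CS'$. Hence $S(t)\ge c\int_0^t\tau^{-k}-C$. This contradicts $S\le\Theta+C=o(\int_0^t\tau^{-k})$.

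\textit{The remaining case.} Outside \rX, only the type $(2,1)$ with $-3/2<\gamma<-1$ is left. For this type, each of the two properties implies
\begin{equation}\label{eq:43}
\theta\le\tau^{-4/3-o(1)}.
\end{equation}
For the Maxwellian property this follows from $\Theta'=o(1/\tau)$. But \eqref{eq:43} contradicts Lemma \ref{lem:runaway}.
\end{proof}

\section{Extinction for moderately soft potentials}\label{sec:moderate}

In this section $-2<\gamma\le0$. We write
\[
\beta=\gamma+2,\qquad R=(\E|z|^\beta)^{1/\beta},\qquad \mathcal D(u)=\int A[p]\nabla u\cdot\nabla u\,dw .
\]
By \eqref{eq:ent}, $R\ge cr$.

\subsection{Estimates without uniform ellipticity}

The collapse may concentrate $p$ near a line, so $A[p]$ need not be uniformly elliptic at the scale $R$. The next lemma holds for every probability density with $0<R<\infty$. Part c) is a version of the $\varepsilon$-Poincar\'e inequalities of \cite{GG,ABDL} that needs no integrability of $p$. Part b) uses H\"ormander's commutator argument.

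\begin{lemma}\label{lem:coercive}
There are a point $w_0$ and a unit vector $e$ such that the following hold, with $y=(w-w_0)/R$ and with constants depending only on $\gamma$ and $\varepsilon$.
\begin{enumerate}[label=\alph*)]
\item We have $\E|y|^\beta\le C$. For all $\xi$ and all unit vectors $e_0$,
\[
A[p]\xi\cdot\xi\ge cR^\beta\la y\ra^\gamma\big(|y\times\xi|^2+|e\times\xi|^2\big),\qquad |e\cdot e_0|^2\le CR^{-\beta}\E|e_0\cdot z|^\beta .
\]
\item $R^{\gamma+1}\|\la y\ra^\gamma u^2\|_{L^{3/2}}\le C\mathcal D(u)+CR^\gamma\|u\|_{L^2}^2$.
\item $\int c_\gamma[p]u^2\le\varepsilon\mathcal D(u)+C_\varepsilon R^\gamma\|u\|_{L^2}^2$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $R=1$. The triangle inequality gives $\E|w-a|^\beta\ge c$ for every point $a$. So, for some $\delta_0>0$,
\begin{equation}\label{eq:spread}
\int_{|w-a|\ge\delta_0}|w-a|^\beta p(w)\,dw\ge c\qquad\text{for every }a\in\R^3 .
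\end{equation}

a) Some point $a$ satisfies $\E|w-a|^\beta\le1$. The ball $\mathcal B$ with center $a$ and radius $2^{1/\beta}$ has mass at least $1/2$. Let $w_0$ be the barycenter of $p\one_{\mathcal B}$, and translate it to the origin. Restricting the integral that defines $A[p]$ to $\mathcal B$ and using Jensen's inequality, we get $A[p]\xi\cdot\xi\ge c\la w\ra^\gamma|w\times\xi|^2$.

For any $w_1,w_2$ and $i=1,2$, we have $|w-w_i|^\gamma\ge c\la w\ra^\gamma\la w_1\ra^\gamma\la w_2\ra^\gamma$. Also $|(w_1-w_2)\times\xi|^2\le2\sum_i|(w-w_i)\times\xi|^2$. Integrating against $p(w_1)p(w_2)$ gives
\[
A[p](w)\xi\cdot\xi\ge c\la w\ra^\gamma\big(|\xi|^2\tr T-T\xi\cdot\xi\big),\qquad T=\E\big[\la w\ra^\gamma\la w_*\ra^\gamma z\otimes z\big].
\]
Restricting to $w_*\in\mathcal B$ and using \eqref{eq:spread}, we find $\tr T\ge c$. Let $e$ be an eigenvector for the largest eigenvalue of $T$. The other eigenvalues are at most $\frac12\tr T$, so the bracket is at least $\frac12(\tr T)|e\times\xi|^2$. Finally,
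\[
\tfrac13(\tr T)|e\cdot e_0|^2\le Te_0\cdot e_0\le C\E\big[|z|^\gamma|e_0\cdot z|^2\big]\le C\E|e_0\cdot z|^\beta .
\]

b) Take $e$ as the third coordinate vector. Let $\tilde u=\la w\ra^{\gamma/2}u$ and $\Omega=w_1\partial_3-w_3\partial_1$. By a), the squared $L^2$ norms of $\tilde u$, $\partial_1\tilde u$, $\partial_2\tilde u$ and $\Omega\tilde u$ are at most $C(\mathcal D(u)+\|u\|_2^2)$. The operator $\mathcal R=\partial_3(1-\Delta)^{-1/2}$ and the commutator $[\Omega,\mathcal R]$ are bounded on $L^2$. Since $\partial_3=[\partial_1,\Omega]$,
\[
(\partial_3\tilde u,\mathcal R\tilde u)=-(\Omega\tilde u,\mathcal R\partial_1\tilde u)+(\partial_1\tilde u,\Omega\mathcal R\tilde u)\le C\|\partial_1\tilde u\|_2\big(\|\Omega\tilde u\|_2+\|\tilde u\|_2\big).
\]
By Plancherel's theorem, $\|\tilde u\|_{H^{1/2}}^2\le C(\mathcal D(u)+\|u\|_2^2)$. The embedding $H^{1/2}\subset L^3$ gives b).

c) Since $\gamma>-2$, the H\"older and Sobolev inequalities on a two-dimensional disc $\mathbb D$ of radius $2\delta$ give
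\[
\int_{\mathbb D}|\zeta|^\gamma u^2\,d\zeta\le C\delta^\beta\int_{\mathbb D}|\nabla u|^2+C\delta^\gamma\int_{\mathbb D}u^2 .
\]
Fix $a$, let $\delta\le\delta_0/8$, and let $|w_*-a|\ge\delta_0$. On each sphere centered at $w_*$ that meets $B_\delta(a)$, apply this inequality to the cap of radius $2\delta$ around the point nearest to $a$. Integrating over the radius gives
\[
\int_{B_\delta(a)}|w-a|^\gamma u^2\le C\delta^\beta\int_{B_{3\delta}(a)}|\mathbb P(w-w_*)\nabla u|^2+C\delta^\gamma\|u\|_2^2 .
\]
On $B_{3\delta}(a)$ the distances $|w-w_*|$ and $|a-w_*|$ are comparable. Average over $w_*$ with the weight in \eqref{eq:spread}, and use $|w-a|^\gamma\le\delta^\gamma$ outside $B_\delta(a)$. We obtain $\int|w-a|^\gamma u^2\le C\delta^\beta\mathcal D(u)+C\delta^\gamma\|u\|_2^2$. Now integrate against $p(a)\,da$ and take $\delta$ small.
\end{proof}

Let $X=\E\la z/r\ra^\beta\asymp(R/r)^\beta$. The function $\la\cdot\ra^\beta$ has a bounded Hessian, so \eqref{eq:C2} gives
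\begin{equation}\label{eq:X}
|X'|\le C(\tau^{-k}+\nu)X .
\end{equation}

\begin{lemma}[Escape from the adiabatic scale]\label{lem:escape}
If neither \rA\ nor \rX\ holds, then $\int_0^1\nu\,\one_{\{X\le K\}}\,dt<\infty$ for every $K$.
\end{lemma}

\begin{proof}
If $S\to\infty$, then $X\to\infty$ by \eqref{eq:ent}. For the type $(2,1)$ with $-3/2<\gamma<-1$, $X\to\infty$ by Lemma \ref{lem:runaway}. So we may assume that $S$ is bounded and $\gamma\le\gamma_E$.

Jensen's inequality and $\E\log\la y\ra\le C$ give $\|\la y\ra^\gamma p\|_{3/2}\ge ce^{-S/3}/r$. By \eqref{eq:D} and Lemma \ref{lem:coercive} b), c),
\[
S'\ge\rho R^\gamma\big(c\,e^{-S/3}R/r-C\big).
\]
Thus, for large $K$, we have $S'\ge c_K\nu$ whenever $K\le X\le2K$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,K]$ and to $0$ on $[2K,\infty)$. Write $\bar\chi(t)=\chi(X(t))$. With $j=k-n(1+\gamma/3)$ we have $\nu\tau^k\asymp\tau^j$, and \eqref{eq:X} gives
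\begin{equation}\label{eq:chi}
|\bar\chi'|\le C(1+\tau^{-j})S' .
\end{equation}
Apply Lemma \ref{lem:shear} with $\ell=r$ at the times when $X\le2K$. Young's inequality and \eqref{eq:chi} yield
\[
(\bar\chi\Psi)'\ge c\,\bar\chi\,\tau^{-k}-C(\tau^j+\tau^{-j})S' .
\]
Multiply by $\tau^{|j|}$ and integrate. Since $\bar\chi\Psi$ and $S$ are bounded, we get $\int^1\bar\chi\,\tau^{|j|-k}\,dt<\infty$.

If $j\ge0$, then $\tau^{|j|-k}\asymp\nu$ and the proof is complete. If $j<0$, then $\bar\chi$ has a limit by \eqref{eq:chi}. Moreover $|j|-k\le-1$, because $\gamma\le\gamma_E$. So the limit is zero, and $X>K$ for $t$ close to $1$.
\end{proof}

\subsection{Decay of the $L^q$ norms}

For $q>1$ let $Z_q=\rho^{-1}\int g^q\,dw=\rho_0^{q-1}\int h^q$.

\begin{proposition}\label{prop:extinction}
Let $-2<\gamma\le0$, and fix $q>1$ with $3|\gamma|(q-1)/q\le\beta$. If neither \rA\ nor \rX\ holds, then $Z_q\to0$. In the range \rX, $h\to0$ in $L^1_{\rm loc}$.
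\end{proposition}

\begin{proof}
\textit{Step 1: a differential inequality.} Write $Z=Z_q$ and $u=(pg^{q-1})^{1/2}$, so that $\|u\|_2^2=Z$. By Lemma \ref{lem:coercive} c),
\begin{equation}\label{eq:Z1}
Z'=(q-1)\rho\Big(-\frac4q\mathcal D(u)+\int c_\gamma[p]u^2\Big)\le-c\rho\,\mathcal D(u)+C\rho R^\gamma Z .
\end{equation}
This holds for every $q>1$. For our choice of $q$, H\"older's inequality with $\vartheta=q/(3q-2)$ gives
\[
\int p^q\le\Big(\int\la y\ra^{3|\gamma|(q-1)/q}p\Big)^\vartheta\Big(\int\la y\ra^{3\gamma/2}p^{3q/2}\Big)^{1-\vartheta}.
\]
The first factor is bounded. Hence $\|\la y\ra^\gamma u^2\|_{3/2}\ge cZ^{1+a}/r$, where $a=1/(3q-3)$. By Lemma \ref{lem:coercive} b),
\begin{equation}\label{eq:Z2}
Z'\le-c\rho\,\mathcal D(u)+\rho R^\gamma Z\big(C-c\,Z^aR/r\big).
\end{equation}
Since $R\ge cr$, it follows that $Z$ is bounded.

\textit{Step 2: finite dissipation.} Assume that neither \rA\ nor \rX\ holds. For each $\varepsilon>0$ there is $K$ such that $Z'\le C\nu\one_{\{X\le K\}}$ whenever $Z\ge\varepsilon$. By Lemma \ref{lem:escape}, $\max\{Z,\varepsilon\}$ converges. So $Z$ has a limit $Z_*$. Suppose that $Z_*>0$. Then \eqref{eq:Z2} and Lemma \ref{lem:escape} give
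\begin{equation}\label{eq:finite}
\int^1\rho\big(\mathcal D(u)+R^\gamma\big)\,dt<\infty .
\end{equation}
Now \eqref{eq:Z1}, with $2q-1$ in place of $q$, shows that $Z_{2q-1}$ is bounded. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ui}
\int_{\mathcal O}u^2\le C\Pr(w\in\mathcal O)^{1/2}\qquad\text{for every measurable set }\mathcal O .
\end{equation}

\textit{Step 3: the accumulated diffusion is finite.} Let $\Lambda(t)=1+\int_0^t\rho R^\beta$. By \eqref{eq:C2}, $\E|Fw|^2\le C\Lambda$. Since $|F|\asymp1$, there is a unit vector $e_0(t)$ with $|e_0\cdot w|\le C|Fw|$ for all $w$. We claim that
\begin{equation}\label{eq:poincare}
\Lambda^{-1}\le C\big(R^{-\beta}\mathcal D(u)+R^{-2}\big).
\end{equation}
Fix a small $c_0>0$. The claim is trivial if $\Lambda\ge c_0R^2$. Otherwise Lemma \ref{lem:coercive} a) gives $|e\cdot e_0|^2\le Cc_0^{\beta/2}\le1/2$. Then $e_1=\mathbb P(e)e_0$ satisfies $e_1\cdot e_0\ge1/2$ and $|e_1\cdot\xi|\le|e\times\xi|$. So $\tilde u=\la y\ra^{\gamma/2}u$ satisfies
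\[
\|e_1\cdot\nabla\tilde u\|_2^2\le C\big(R^{-\beta}\mathcal D(u)+R^{-2}\big).
\]
By \eqref{eq:ui}, for a fixed large $K$ the set $\{|y|\le K,\ |e_0\cdot w|\le K\sqrt\Lambda\}$ carries at least $Z_*/2$ of $\int u^2$. The fundamental theorem of calculus on lines parallel to $e_1$ gives
\[
c\le\int_{|e_0\cdot w|\le K\sqrt\Lambda}\tilde u^2\le C\sqrt\Lambda\,\|\tilde u\|_2\|e_1\cdot\nabla\tilde u\|_2 .
\]
This proves \eqref{eq:poincare}. Multiplying it by $\rho R^\beta$, we get $\Lambda'/\Lambda\le C\rho(\mathcal D(u)+R^\gamma)$. By \eqref{eq:finite}, $\Lambda$ is bounded.

\textit{Step 4: conclusion.} We record that, for all $K,\varepsilon>0$,
\begin{equation}\label{eq:stretch}
\int_{B_K}h\ge\varepsilon\quad\Longrightarrow\quad R\ge c_{K,\varepsilon}\,\tau^{-k}.
\end{equation}
Indeed, $|z|\ge|F^{-1}||e_2\cdot Fz|$ for a unit vector $e_2(t)$. Since $h$ is bounded in $L^q$, it has little mass in the intersection of $B_K$ with any thin slab. So $|e_2\cdot Fz|\ge c$ with probability at least $\varepsilon^2/2$.

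As $\Lambda$ is bounded, $h$ is tight, and \eqref{eq:stretch} gives $\Lambda'\ge c\tau^{-n-k\beta}\ge c/\tau$. This contradicts Step 3. Hence $Z_*=0$.

\textit{Step 5: the range \rX.} Here $k=1$, $\gamma\ge-1$ and $\nu\ge c/\tau$. Suppose that $\int_{B_K}h(t_j)\ge\varepsilon$ with $t_j\to1$. Then $Z(t_j)\ge c_1>0$, and $X(t_j)\to\infty$ by \eqref{eq:stretch}. By \eqref{eq:Z2}, there is $K_1$ such that
\[
Z'\le-c\,\nu(R/r)^{1+\gamma}\le-c\,\nu\qquad\text{whenever }Z\ge c_1\text{ and }X\ge K_1 .
\]
Let $[s_j,t_j]\subset[\frac12,1)$ be the largest interval ending at $t_j$ on which $X\ge K_1$. By \eqref{eq:X}, $|(\log X)'|\le C\nu$. Together with $\int^1\nu=\infty$, this shows that $\int_{s_j}^{t_j}\nu\to\infty$. Integrating backward from $t_j$ gives $Z(s_j)\to\infty$, which contradicts Step 1.
\end{proof}

\section{Very soft potentials}\label{sec:verysoft}

In this section $-3\le\gamma\le-2$. We do not control $\|g\|_{L^\infty}$ up to the collapse time, so we work with the truncation
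\[
u=\Gamma(g),\qquad \Gamma(s)=\frac{\lambda s}{\lambda+s},\qquad\lambda>0 .
\]
Any function $\bar u$ with $0\le\bar u\le\min\{g,\lambda\}$ satisfies, by rearrangement,
\begin{equation}\label{eq:bathtub}
\|c_\gamma[\bar u]\|_{L^\infty}\le C\lambda^{|\gamma|/3}\nu .
\end{equation}
Let $\phi(t,w)=\phi_0(Fw)$, with $\phi_0$ smooth and $0\le\phi_0\le1$, and set $\mathcal I_\phi=\rho^{-1}\int\phi u\,dw$. Integration by parts gives
\[
\mathcal I_\phi'=\int u\big(A[p]:D^2\phi+2b[p]\cdot\nabla\phi\big)+\int\phi\,|\Gamma''(g)|A[p]\nabla g\cdot\nabla g-\int\phi\,c_\gamma[p]\big(u-g\Gamma'(g)\big).
\]
We have $|\Gamma''|\ge2(\Gamma')^2/\lambda$ and $\int c_\gamma[p]u=\int p\,c_\gamma[u]$. Therefore
\begin{equation}\label{eq:trunc}
\mathcal I_\phi'\ge\frac2\lambda\int\phi\,A[p]\nabla u\cdot\nabla u-C\sup_{w_*}\int u\big(|z|^{\gamma+2}|D^2\phi|+|z|^{\gamma+1}|\nabla\phi|\big)\,dw-C\lambda^{|\gamma|/3}\nu .
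\end{equation}
Note that $\nu$ is integrable unless $(\gamma,n)=(-2,3)$.

\begin{lemma}[Uniform integrability]\label{lem:UI}
Let $(\gamma,n)\ne(-2,3)$. For every $\varepsilon>0$ there is $\lambda$ such that $\rho^{-1}\int(g-u)\le\varepsilon$ for all $t$ close to $1$.
\end{lemma}

\begin{proof}
We use the truncated entropy of \cite{GGIV} with a moving level; moving levels also appear in \cite{GIS}. Write $\nu\asymp\tau^{-1+4\eta}$ with $\eta>0$, and let $a(t)=\tau^{-\eta}$. Define
\[
\mathcal H=\frac1\rho\int_{g>a}\Big(g\log\frac ga-g+a\Big)\ge0,\qquad m=\frac1\rho\int(g-a)_+ .
\]
Split $\nabla\log g$ into its parts on $\{g>a\}$ and on $\{g\le a\}$ in the symmetric weak form of $Q$. Dropping the term that is quadratic in the first part gives
\[
\int Q(g)\log_+\frac ga\le\iint\Phi(z)\nabla(g-a)_+(w)\cdot\nabla\min\{g,a\}(w_*)=\int(g-a)_+\,c_\gamma[\min\{g,a\}].
\]
By \eqref{eq:bathtub}, $\mathcal H'\le(Ca^{|\gamma|/3}\nu-\eta/\tau)m\le-\eta m/(2\tau)$ for $t$ near $1$. So $m(t_j)\to0$ along a sequence $t_j\to1$.

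Take $\lambda=\lambda_j:=a(t_j)^2$. We have $g-u=g^2/(\lambda+g)\le2(g-a)_++2ag/\lambda$. Hence $\rho^{-1}\int(g-u)$, evaluated at $t_j$, tends to zero as $j\to\infty$. By \eqref{eq:trunc} with $\phi=1$, after time $t_j$ this quantity increases by at most $C\lambda_j^{|\gamma|/3}\int_{t_j}^1\nu\le C(1-t_j)^{2\eta}$. A large $j$ gives the required $\lambda$.
\end{proof}

\begin{proposition}\label{prop:frozen}
In the range \rF, $h(t)$ converges weakly in $L^1(\R^3)$ to a probability density.
\end{proposition}

\begin{proof}
Here $n=k$ and $n(\gamma+3)<1$, and $F(1)$ has rank two. Let $\phi_0=\chi(\cdot/K)$, where $K\ge1$, $\chi\in C_c^\infty$ and $0\le\chi\le1$. Then $\phi$ is supported in a tube $\mathcal T$ of radius $CK$, and $|D^j\phi|\le CK^{-j}$. For $j=1,2$ and every ball $B_s(w_*)$,
\[
K^{-j}|\mathcal T\cap B_s(w_*)|\le CK^{-j}s\min\{s,K\}^2\le Cs^{3-j}\min\{s,1\}.
\]
In \eqref{eq:trunc}, use $u\le\lambda$ on dyadic shells with $|z|\le\rho$, and use $\int u\le\rho$ on $\{|z|>\rho\}$. Since $\nu\le C\rho^{\gamma+3}$, we obtain
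\begin{equation}\label{eq:frozen}
\mathcal I_\phi'\ge-C_{\lambda,\chi}\,\rho^{\gamma+3}\log(2+\rho).
\end{equation}
The right side is integrable and does not depend on $K$.

Fix $\chi$ equal to $1$ on $B_1$, and let $\varepsilon>0$. Choose $\lambda$ from Lemma \ref{lem:UI}. Next choose $t_0$ so that the right side of \eqref{eq:frozen} has integral at least $-\varepsilon$ on $[t_0,1)$. Finally choose $K$ with $\mathcal I_\phi(t_0)\ge1-2\varepsilon$. Then $\int\phi_0h\ge\mathcal I_\phi\ge1-3\varepsilon$ for $t\ge t_0$. So $h$ is tight, and it is uniformly integrable by Lemma \ref{lem:UI}.

By \eqref{eq:frozen}, the bounded function $\mathcal I_\phi$ converges for every $\chi$ and $\lambda$. By Lemma \ref{lem:UI}, so does $\int\chi h$. The Dunford--Pettis theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:verysoft}
Suppose that \rF\ fails. If $(\gamma,n)\ne(-2,3)$, then $h\to0$ in $L^1_{\rm loc}$. If $(\gamma,n)=(-2,3)$, then $h\to0$ locally in measure along a sequence of times tending to $1$.
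\end{proposition}

\begin{proof}
Fix $\lambda$, and let $\phi_0$ be supported in $B_K$. Define
\[
\mathcal E=\{w:|Fw|\le K\},\qquad \omega(t)=\int_{\mathcal E}|w|^{\gamma+2}\,dw .
\]
The ellipsoid $\mathcal E$ has volume $\asymp\rho$ and diameter $\asymp\tau^{-k}$. Since \rF\ fails, $\omega\ge c\tau^{-n-k(\gamma+2)}\ge c/\tau$.

If a translate of $\mathcal E$ meets $B_s$, the intersection lies in a translate of $2(\mathcal E\cap B_s)$. Integrating over level sets, we deduce that
\begin{equation}\label{eq:omega}
\sup_{w_*}\int_{\mathcal E}|z|^{\gamma+2}\,dw\le C\omega,\qquad \sup_{w_*}\int_{\mathcal E}|z|^{\gamma+1}\,dw=o(\omega).
\end{equation}
For the second bound, split the integral at $|z|=s$ to get $C_s+C\omega/s$, and use $\omega\to\infty$.

We claim that for each $\varepsilon>0$ and $t$ close to $1$,
\begin{equation}\label{eq:lower}
\mathcal I_\phi\ge\varepsilon\quad\Longrightarrow\quad\int A[p]\nabla u\cdot\nabla u\ge c_\varepsilon\,\omega .
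\end{equation}
Let $\bar u=u^2\one_{\mathcal E}$. Then $\bar u\le\lambda g$, and $\int\bar u\ge c\rho$ by the Cauchy--Schwarz inequality. The form $\mathcal Q(u_1,u_2)=\iint|z|^{\gamma+2}u_1(w)u_2(w_*)$ is positive semidefinite. We have $\mathcal Q(\bar u,\one_{2\mathcal E})\ge\omega\int\bar u$ and $\mathcal Q(\one_{2\mathcal E},\one_{2\mathcal E})\le C\rho\omega$. Hence $\mathcal Q(\bar u,\bar u)\ge c\rho\omega$.

Choose a unit vector $e_0$ with $|e_0\cdot w|\le C$ on $\mathcal E$. For $w,w_*\in\mathcal E$ we have $\Phi(z)e_0\cdot e_0\ge|z|^{\gamma+2}-C|z|^{\gamma+1}$. By \eqref{eq:omega}, $\int\bar u\,A[\bar u]e_0\cdot e_0\ge c\rho\omega$. With $\zeta=\arctan(e_0\cdot w)$, integration by parts and \eqref{eq:omega} give
\begin{align*}
c\rho\omega\le\int u^2A[\bar u]e_0\cdot\nabla\zeta&=-2\int\zeta u\,A[\bar u]e_0\cdot\nabla u-\int\zeta u^2\,b[\bar u]\cdot e_0\\
&\le C(\rho\omega)^{1/2}\Big(\int A[\bar u]\nabla u\cdot\nabla u\Big)^{1/2}+o(\rho\omega).
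\end{align*}
Since $A[\bar u]\le\lambda\rho A[p]$, this proves \eqref{eq:lower}.

Combining \eqref{eq:lower} with \eqref{eq:trunc} for the constant test function, we obtain
\begin{equation}\label{eq:occupation}
\int_0^t\omega\,\one_{\{\mathcal I_\phi\ge\varepsilon\}}\le C+C\int_0^t\nu .
\end{equation}
If $(\gamma,n)\neq(-2,3)$, the right side is bounded. Moreover $\mathcal I_\phi'\ge-C\omega-C\nu$ by \eqref{eq:trunc} and \eqref{eq:omega}, and $\int^1\omega=\infty$. So every late time with $\mathcal I_\phi\ge3\varepsilon$ starts an interval of fixed $\omega\,dt$ measure on which $\mathcal I_\phi\ge\varepsilon$. By \eqref{eq:occupation}, such times cannot accumulate at $1$. Thus $\mathcal I_\phi\to0$, and Lemma \ref{lem:UI} gives $\int\phi_0h\to0$.

If $(\gamma,n)=(-2,3)$, then $\omega\asymp\tau^{-3}$ and $\nu\asymp\tau^{-1}$. So \eqref{eq:occupation} gives $\liminf\mathcal I_\phi=0$ for every $\phi_0$. A diagonal argument finishes the proof.
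\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit} ii), iii) and Theorem \ref{thm:thresholds} iii)]
Theorem \ref{thm:limit} iii) follows from Proposition \ref{prop:frozen} and \eqref{eq:h}.

For Theorem \ref{thm:limit} ii), suppose first that \rM\ holds and \rA\ fails. Then $\Theta$ is unbounded above by Theorem \ref{thm:thresholds} ii). Since $\Theta-S$ is bounded and $S$ is monotone, $\Theta\to\infty$. By \eqref{eq:fG} and Proposition \ref{prop:maxwell}, $\|f\|_{L^\infty}\to0$. This covers all $\gamma>0$. For $-2<\gamma\le0$ we apply Proposition \ref{prop:extinction}. Jensen's inequality gives $(q-1)S\ge-\log Z_q$, so outside \rX\ we get $\theta/\rho^{2/3}\to\infty$ from \eqref{eq:ent}. For $\gamma\le-2$ we apply Proposition \ref{prop:verysoft}.

Two cases of Theorem \ref{thm:thresholds} iii) remain. In the range \rA, $f$ is bounded and tends to zero almost everywhere. If $(\gamma,n)=(-2,3)$, then $f$ tends to zero locally in measure along a sequence. A weakly convergent sequence in $L^1_{\rm loc}$ is locally uniformly integrable, so any weak limit of $f(t)$ is zero.
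\end{proof}

\appendix

\section{The exceptional range}\label{sec:app}

We prove Proposition \ref{prop:window}. In both parts it suffices to show that \eqref{eq:43} fails.

\begin{proof}[Proof of i)]
Let $g_\init=\exp(-\la w\ra^{1/2})$, and let $Y=\tau e\cdot w$ be as in Lemma \ref{lem:runaway}. For $\gamma=-1$ we have $|b[p]|\le2$. Put $\ell(t)=4\int_t^{t_1}\rho\tau$. By \eqref{eq:weak} and convexity, $\E(Y-\ell)_+$ is nondecreasing on $[0,t_1]$. Since $\ell(0)\le C|\log(1-t_1)|$, we get
\[
\E|Y|\ge c\exp\big(-C|\log(1-t_1)|^{1/2}\big)
\]
at time $t_1$. Thus $\theta\ge\tau^{-2+o(1)}$.
\end{proof}

\begin{proof}[Proof of ii)]
After a rotation, $Pw=(w_1+Kw_3,w_2,0)$, where $|P|^2=1+K^2$. Then $L=-P/\tau$ and $\rho=\rho_0\tau^{-2}$. Assume \eqref{eq:43}. Set
\[
\alpha=1/|\gamma|>1,\qquad \sigma=\log(1/\tau),\qquad \ell=(K\rho\tau)^\alpha,\qquad y=w/\ell .
\]
Then $\theta/\ell^2\to0$. If $\tilde p$ is the law of $y$, we have $\frac d{d\sigma}\E\psi(y)=\E\mathcal L\psi(y)$, where
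\[
\mathcal L\psi=(Py-\alpha y)\cdot\nabla\psi+K^{-1}\big(A[\tilde p]:D^2\psi+2b[\tilde p]\cdot\nabla\psi\big).
\]
Write $\eta=Ky_3$ and $Y=y_1+\eta$. We take
\[
\psi=Y^2-1+\tfrac1{10}\arctan(y_1/\delta)\arctan\eta ,
\]
where $\delta\le1/4$ is chosen small in terms of $\alpha$, and then $K$ is chosen large. The last term has modulus less than $1/4$. So on $\{\psi>0\}$ we have $Y^2\ge3/4$ and $|y|\ge1/(2K)$. We estimate $\mathcal L\psi$ on this set, with constants $C$ independent of $\delta$ and $K$.

The drift moves $Y$, $y_1$ and $\eta$ with velocities $(1-\alpha)Y$, $\eta+(1-\alpha)y_1$ and $-\alpha\eta$. Hence
\[
(Py-\alpha y)\cdot\nabla\psi\ge(2-2\alpha)Y^2+\frac{\delta\,\eta\arctan\eta}{10(\delta^2+y_1^2)}-C\alpha .
\]
By \eqref{eq:far}, we may replace $A[\tilde p]$ and $b[\tilde p]$ by $\Phi(y)$ and $-2|y|^\gamma y$. For fixed $\delta$ and $K$, the resulting error is $o(1)|y|^{\gamma+2}$. The friction term is then at least $-CK^{|\gamma|-1}Y^2$, because $|y\cdot\nabla\psi|\le CY^2$.

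For the diffusion term we use $\partial_3^2\psi\ge K^2$, $|\partial_1\partial_3\psi|\le CK/\delta$, $|\partial_1^2\psi|\le C/\delta^2$ and $\Phi_{13}^2\le\Phi_{11}\Phi_{33}$. These give
\[
K^{-1}\Phi(y):D^2\psi\ge\tfrac K2|y|^\gamma(y_1^2+y_2^2)-C\delta^{-2}K^{-1}|y|^{\gamma+2}.
\]
Since $y_3^2\le2(Y^2+y_1^2)/K^2$, the last term and the error can be absorbed when $K$ is large and $t$ is close to $1$. Altogether,
\[
\mathcal L\psi+\Big(2\alpha-\frac32\Big)\psi\ge\frac{Y^2}4+\frac{\delta\,\eta\arctan\eta}{10(\delta^2+y_1^2)}+\frac K4|y|^\gamma(y_1^2+y_2^2)-C_1\alpha .
\]

The right side is nonnegative. This is clear if $Y^2\ge4C_1\alpha$. If $|y_1|\le\delta$, then $|\eta|\ge1/2$, and the second term is at least $c/\delta$. In the remaining case $|y_3|\le|y_1|$ for large $K$, and the third term is at least $cK\delta^{\gamma+2}$.

By convexity of the positive part, $\frac d{d\sigma}\E\psi_+\ge-(2\alpha-\frac32)\E\psi_+$ for large $\sigma$. Since $p>0$, it follows that $\E\psi_+\ge ce^{-(2\alpha-3/2)\sigma}$. Finally $\psi_+\le Y^2$, so $\theta\ge c\,\ell^2\E\psi_+\ge c\,\tau^{-3/2}$. This contradicts \eqref{eq:43}.
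\end{proof}

\end{document}
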